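# The $H^{-1}$-norm of thin sets: curvature energies without a tubular ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Gennip and Peletier proved that a renormalised $H^{-1}$-norm of $\varepsilon$-tubes around closed planar curves $\Gamma$-converges to the elastica energy. We extend their functional to all bounded open subsets of $\mathbb R^n$ and show that the tubular shape need not be assumed. In every dimension and codimension, sets of bounded energy and normalised volume concentrate on an integral varifold, whose Willmore energy gives a lower bound with sharp constant. For one-dimensional limits we obtain full $\Gamma$-convergence in every $\mathbb R^n$. In the plane this yields a partial localisation theorem for the sum of $H^{-1}$-norm and perimeter, and the sharp second term in Pólya's torsion inequality for ring-shaped domains.

## 1. Introduction

This paper concerns the quantity
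$$\|1\|^2_{H^{-1}(\Omega)}=\sup\Big\{\int_\Omega(2\psi-|\nabla\psi|^2):\psi\in H^1_0(\Omega)\Big\}$$
for thin bounded open sets $\Omega\subset\mathbb R^n$. The supremum is attained by the torsion function $u\in H_0^1(\Omega)$, which solves $-\Delta u=1$.

Van Gennip and Peletier [8] considered the $\varepsilon$-neighbourhoods $T_\varepsilon\Gamma$ of systems $\Gamma$ of closed planar curves whose global radius of curvature, or reach, is at least $\varepsilon$. Their main theorem states that
$$\mathcal G_\varepsilon(\Gamma)=\varepsilon^{-5}\Big(\|1\|^2_{H^{-1}(T_\varepsilon\Gamma)}-\tfrac23\varepsilon^3\ell(\Gamma)\Big)\quad\Gamma\text{-converges to}\quad\frac2{45}\int_\Gamma\kappa^2\,ds, \tag{1.1}$$
where $\ell$ is length and $\kappa$ is curvature.

We remove both the assumption on the shape and the restriction to the plane. Fix $1\le m\le n-1$ and put $k=n-m$. For any bounded open $\Omega\subset\mathbb R^n$ let $d=\operatorname{dist}(\cdot,\mathbb R^n\setminus\Omega)$ and
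$$\mathcal F_\varepsilon(\Omega):=\varepsilon^{-k-4}\Big(\|1\|^2_{H^{-1}(\Omega)}-\int_\Omega\Big[\frac{\varepsilon^2}k-\frac{k+1}{k^2}(\varepsilon-d)_+^2\Big]\Big). \tag{1.2}$$
The integrand equals $2v-|\nabla v|^2$ for $v:=\frac1{2k}\big(\varepsilon^2-(\varepsilon-d)_+^2\big)\in H^1_0(\Omega)$. Hence
$$\mathcal F_\varepsilon(\Omega)=\varepsilon^{-k-4}\int_\Omega|\nabla(u-v)|^2\ \ge0. \tag{1.3}$$

This functional extends $\mathcal G_\varepsilon$. On a tube around disjoint closed curves of reach at least $\varepsilon$, the Jacobian of normal coordinates is affine in the normal variable $y$, and $d=\varepsilon-|y|$. With $\omega_k$ the volume of the unit ball of $\mathbb R^k$, it follows that
$$\mathcal F_\varepsilon(T_\varepsilon\Gamma)=\varepsilon^{-k-4}\Big(\|1\|^2_{H^{-1}(T_\varepsilon\Gamma)}-\frac{\omega_k\,\varepsilon^{k+2}}{k(k+2)}\,\ell(\Gamma)\Big)\qquad(m=1).$$
For $n=2$ this is exactly $\mathcal G_\varepsilon(\Gamma)$.

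### 1.1. Motivation

The question behind [8] is *partial localisation*: can an energy involving the $H^{-1}$-norm select structures that are thin in some directions and extended in others? In [8] the thin structure is prescribed and only its centre curve varies. Variable thickness is listed there as an open direction. Here the sets may have rough boundaries, varying thickness, ends and branches, and the energy has to produce the centre curve itself.

A second motivation is Pólya's inequality [13] for a planar set of perimeter $P$,
$$P^2|\Omega|^{-3}\|1\|^2_{H^{-1}(\Omega)}\ge\tfrac13 .$$
It holds for domains with at most one hole, and $\frac13$ is optimal; see [6]. Remainder terms are known for convex sets [2, 3]. We find the optimal remainder for thin domains in the larger class.

### 1.2. Convergence and limit objects

Let $\varepsilon_j\downarrow0$. To bounded open sets $\Omega_j$ we associate the measures
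$$\mu_j:=(\omega_k\varepsilon_j^k)^{-1}\mathcal L^n|_{\Omega_j}.$$
We write $\Omega_j\to\mu$ if the masses of $\mu_j$ are bounded and $\int\varphi\,d\mu_j\to\int\varphi\,d\mu$ for all $\varphi\in C_c(\mathbb R^n)$.

An integral $m$-varifold is determined by its weight measure $\mu$. Let $\Pi$ denote the projection onto its normal space. The varifold has mean curvature $H\in L^2(\mu)$ if
$$\delta\mu(\varphi):=\int(I-\Pi):\nabla\varphi\,d\mu=-\int H\cdot\varphi\,d\mu\qquad\text{for all }\varphi\in C^1_c(\mathbb R^n;\mathbb R^n).$$
The class $\mathcal S$ of admissible limits is defined as follows.

- If $m\ge2$, it consists of the weights of integral $m$-varifolds of finite mass with $H\in L^2$.
- If $m=1$, it consists of the length measures $\mu_\Gamma$, counted with multiplicity, of finite systems $\Gamma$ of closed $W^{2,2}$-curves. For $n=2$ we require that $\Gamma$ has no transverse crossings, that is, all intersections are tangential.

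The zero measure is allowed. For finite measures $\mu\ge0$ put
$$\mathcal F_0(\mu):=\begin{cases}c_k\int|H|^2\,d\mu&\text{if }\mu\in\mathcal S,\\+\infty&\text{otherwise,}\end{cases}\qquad c_k:=\frac{\omega_k}{k^2(k+2)^2(k+4)} .$$
Thus $c_1=2/45$ and $c_2=\pi/384$. For curves, $\mathcal F_0(\mu_\Gamma)=c_k\int_\Gamma\kappa^2\,ds$ by Lemma 3.1.

### 1.3. Compactness and $\Gamma$-convergence

**Theorem 1.1.** *Let $\varepsilon_j\downarrow0$, and let $\Omega_j\subset\mathbb R^n$ be bounded open sets with*
$$\sup_j\big(\varepsilon_j^{-k}|\Omega_j|+\mathcal F_{\varepsilon_j}(\Omega_j)\big)<\infty. \tag{1.4}$$
*Then a subsequence converges to some $\mu\in\mathcal S$.*

**Theorem 1.2.** *Let $\varepsilon_j\downarrow0$.*

1. *If $\Omega_j\to\mu$, then $\mathcal F_0(\mu)\le\liminf\mathcal F_{\varepsilon_j}(\Omega_j)$.*
2. *Let $\mu$ be any finite measure if $m=1$, and the area measure of a smooth closed embedded $m$-dimensional submanifold if $m\ge2$. Then there are $\Omega_j\to\mu$ with $\limsup\mathcal F_{\varepsilon_j}(\Omega_j)\le\mathcal F_0(\mu)$.*

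*In particular, for $m=1$ and every $n\ge2$, $\mathcal F_\varepsilon$ $\Gamma$-converges to $\mathcal F_0$.*

In the plane, the term in (1.2) involving $d$ can be replaced by the perimeter. Let $\mathcal A$ be the class of bounded Lipschitz open subsets of $\mathbb R^2$ each of whose components has at most one hole. Put
$$\mathcal E_\varepsilon(\Omega):=\varepsilon^{-5}\Big(\|1\|^2_{H^{-1}(\Omega)}+\tfrac23\varepsilon^3P(\Omega)-\varepsilon^2|\Omega|\Big)\quad\text{for }\Omega\in\mathcal A,$$
and $\mathcal E_\varepsilon=+\infty$ otherwise.

**Theorem 1.3.** *Let $n=2$ and $m=1$.*

1. *Theorems 1.1 and 1.2 hold with $\mathcal E_\varepsilon$ in place of $\mathcal F_\varepsilon$.*
2. *If $|\Omega_j|=2\varepsilon_j\to0$, then $\liminf\mathcal E_{\varepsilon_j}(\Omega_j)\ge8\pi^2/45$. If the energies converge to this value, then, up to translations and a subsequence, $\Omega_j$ converges to a circle of length one.*
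3. *As $\theta:=|\Omega|/P(\Omega)^2\to0$, uniformly over $\Omega\in\mathcal A$,*
$$\frac{P(\Omega)^2}{|\Omega|^3}\|1\|^2_{H^{-1}(\Omega)}\ge\frac13+\Big(\frac{16\pi^2}{45}-o(1)\Big)\theta^2 .$$
*Thin annuli show that the constant is optimal.*

Part 1 fails if a second hole is allowed (Remark 7.1). Finally, (1.1) has the following counterpart for surfaces.

**Corollary 1.4.** *Let $\Sigma_j\subset\mathbb R^3$ be smooth closed surfaces with bounded areas, fixed Euler characteristic $\chi$, and reach at least $\varepsilon_j\downarrow0$. Suppose that*
$$G_j:=\varepsilon_j^{-5}\Big(\|1\|^2_{H^{-1}(T_{\varepsilon_j}\Sigma_j)}-\tfrac23\varepsilon_j^3\mathcal H^2(\Sigma_j)\Big)$$
*is bounded above. Then a subsequence of the area measures converges to some $\mu\in\mathcal S$, with*
$$\frac2{45}\int|H|^2\,d\mu-\frac{4\pi}{15}\chi\le\liminf G_j .$$
*Equality holds for a constant sequence.*

### 1.4. Discussion

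#### 1.4.1. Earlier work

For tubes, $W^{1,2}$-convergence of the centre curves implies convergence in our sense. Theorem 1.2 therefore contains the $\Gamma$-convergence theorem of [8], with the lower bound valid in a weaker topology. The compactness theorem of [8] concerns the given centre curves. Ours concerns the measures $\mu_j$, and for $m=1$ the proof constructs centre curves that converge in $C^1$. Expansions of the torsion function around a fixed submanifold go back to [9].

The closest result without a geometric ansatz is that of Peletier and Röger [12]. They derive the elastica energy in the plane from a different energy, the sum of a perimeter and a transport distance. The corresponding compactness and lower bound in $\mathbb R^3$ are stated as a conjecture in [11]. For phase fields, Röger and Schätzle [14] obtain the Willmore energy at smooth limits in dimensions two and three.

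Several of our tools have earlier sources.

- Trial functions depending on $d$ are due to Makai and Pólya; see [6, 13].
- The function $Q$ of Section 4 is a $P$-function as in [16].
- The stress tensor is used as in the Allen–Cahn theory [10, 14].
- Curvature is read off third derivatives as for squared distance functions [4].
- The ridge of Section 5 is defined like the "putative manifold" of [7].
- The correction profile in Section 6 follows [8].

The new ingredients are the estimate for the mean curvature of the ridge (Lemma 5.1) and the coordinate-free identity (6.4), which gives the sharp constant.

#### 1.4.2. Extensions

For $m\ge2$ we do not prove a matching upper bound at singular varifolds. We also do not study the larger energy scale at which the open curves of [8] appear.

### 1.5. Structure of the paper

Section 2 explains the constant $c_k$ and the strategy. Section 3 collects facts on curves, and Section 4 contains the elliptic estimates. Theorems 1.1 and 1.2 are proved in Sections 5 and 6. The remaining statements are proved in Section 7.

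## 2. A formal calculation

Let $\Sigma$ be a fixed smooth closed $m$-dimensional submanifold. Write points of $T_\varepsilon\Sigma$ as $p+y$, with $p\in\Sigma$ and $y$ normal at $p$. The volume element is $J\,dy\,d\mathcal H^m(p)$, where $J=1-H(p)\cdot y+O(|y|^2)$ is a polynomial in $y$. Since $v=(\varepsilon^2-|y|^2)/2k$, we have $-\Delta(u-v)\approx H\cdot y/k$. On a normal disc, the Dirichlet problem $-\Delta_yf=H\cdot y/k$ has the solution
$$f=\frac{(H\cdot y)(\varepsilon^2-|y|^2)}{2k(k+2)},\qquad\text{with}\quad\int_{|y|<\varepsilon}|\nabla_yf|^2\,dy=c_k|H|^2\varepsilon^{k+4}. \tag{2.1}$$
In view of (1.3), this suggests the limit $\mathcal F_0$.

A general set has no such coordinates. To see where they come from, suppose that $u=v$ on a ball. Then $U=-ku$ satisfies $\Delta U=k$, and $\frac12|\nabla U|^2-U$ is constant. Applying $\Delta^2$ to this constant gives $D^3U=0$. It follows that $U$ is, up to a constant, half the squared distance to an $m$-plane.

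If $\nabla(u-v)$ has size $\eta$, the same argument gives only $D^3U=O(\sqrt\eta)$. However, the combination of third derivatives that represents the mean curvature turns out to be $O(\eta)$, and this suffices for compactness.

## 3. Systems of closed curves

For a closed $W^{2,2}$-curve $\gamma$ of length $\ell$, Wirtinger's inequality applied to the unit tangent gives
$$\int_\gamma\kappa^2\,ds\ge4\pi^2/\ell, \tag{3.1}$$
with equality only for a circle traversed once.

**Lemma 3.1.** *For a finite system $\Gamma$ of closed $W^{2,2}$-curves, $\int|H|^2d\mu_\Gamma=\int_\Gamma\kappa^2ds$.*

*Proof.* Transverse intersections of two arcs are isolated. Near a tangential intersection, the arcs are graphs of $W^{2,2}$-functions $f_1,f_2$ over the common tangent. Almost everywhere on $\{f_1=f_2\}$ we have $f_1'=f_2'$ and $f_1''=f_2''$. So the curvature vector is $\mu_\Gamma$-almost everywhere a function of the point. Integration by parts along each curve shows that it equals $H$. ∎

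**Lemma 3.2.** *Let $m=1$ and $\mu\in\mathcal S$. There are finite unions $\Sigma^i$ of disjoint smooth embedded closed curves whose length measures converge to $\mu$, with bounded lengths and $c_k\int_{\Sigma^i}\kappa^2\to\mathcal F_0(\mu)$.*

*Proof.* For $n=2$ we use [12, Lemma 8.2], also quoted in [8]: a system without transverse crossings has the same trace and multiplicity as a system that is a $W^{2,2}$-limit of systems of disjoint smooth simple closed curves. For $n\ge3$, mollify the curves and put them in general position. In both cases Lemma 3.1 identifies the limit energy. ∎

## 4. Rescaling and interior estimates

From here to the end of Section 6.1 we fix a sequence satisfying (1.4). We usually omit the index $j$, and limits refer to $j\to\infty$.

We work on the dilated set $D=\Omega/\varepsilon$, and now write $u$ and $d$ for the torsion and distance functions of $D$. Put
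$$U=-ku,\quad t=(1-d)_+,\quad W=U-\tfrac12(t^2-1),\quad y=t\nabla t,\quad z=\nabla W,\quad M=D^2U .$$
Then $W\in H^1_0(D)$, and we extend $W$ and $z$ by zero. The function $U$ is smooth in $D$, with $\Delta U=k$. Almost everywhere in $D$,
$$\nabla U=y+z,\qquad|y|=t,\qquad y\cdot\nabla t=t,\qquad|\nabla t|\le1 .$$

For a function $h$ on $D$ and a function $\varphi$ on $\mathbb R^n$, write
$$\langle h\rangle:=\omega_k^{-1}\varepsilon^m\int_Dh,\qquad\varphi_\varepsilon(x):=\varphi(\varepsilon x).$$
By scaling and (1.3),
$$\langle\varphi_\varepsilon\rangle=\int\varphi\,d\mu_j,\qquad\langle1\rangle\le C,\qquad\langle|z|^2\rangle=\frac{k^2}{\omega_k}\,\varepsilon^2\mathcal F_\varepsilon(\Omega)\le C\varepsilon^2. \tag{4.1}$$
Let $e(x):=\|z\|_{L^2(B(x,3))}$. Fubini's theorem gives $\langle e^2\rangle\le C\varepsilon^2$, so
$$\langle e^p\rangle\to0\qquad\text{for }0<p\le2. \tag{4.2}$$

The key auxiliary function is
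$$Q:=\tfrac12|\nabla U|^2-U=\tfrac12+y\cdot z+\tfrac12|z|^2-W. \tag{4.3}$$
Differentiating the first expression, and using that $M$ is harmonic with trace $k$, we get
$$\nabla Q=(M-I)\nabla U,\qquad D^2Q=D^3U[\nabla U]+M^2-M,\qquad\Delta^2Q=2|D^3U|^2. \tag{4.4}$$

**Lemma 4.1.** *Let $0<\sigma<1$, $d(x_0)\ge\sigma$ and $\|z\|_{L^2(B(x_0,\sigma))}\le\eta$. On $B(x_0,\sigma/2)$ we have $|D^lU|\le C(1+\eta)$ for $l\ge1$. If $\eta\le1$, then on the same ball*
$$|D^lU|\le C\sqrt\eta\quad(l\ge3),\qquad|D^lQ|\le C\eta\quad(l\ge1),\qquad|M^2-M|\le C\sqrt\eta .$$
*The constants depend only on $n$, $\sigma$ and $l$.*

*Proof.* Write $B_r=B(x_0,r)$. The field $\nabla U=y+z$ is harmonic, with $L^2(B_\sigma)$-norm at most $C(1+\eta)$. This gives the first claim.

Let $\eta\le1$. By (4.3) and Poincaré's inequality for $W$, there is a constant $Q_0$ with $\|Q-Q_0\|_{L^1(B_\sigma)}\le C\eta$. Testing $\Delta^2Q=2|D^3U|^2$ with a cut-off function gives
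$$\int_{B_{3\sigma/4}}|D^3U|^2\le C\eta .$$
Since $D^3U$ is harmonic, it is $O(\sqrt\eta)$ on $B_{2\sigma/3}$, together with all its derivatives. Hence $\Delta^2Q$ and all its derivatives are $O(\eta)$ there. Interior estimates for $\Delta^2$, applied to $Q-Q_0$, give the bound on $D^lQ$. The bound on $M^2-M$ follows from (4.4). ∎

We apply the lemma at each point of $\{d\ge\sigma\}$ with $\eta=e(x)$, treating $e\le1$ and $e>1$ separately. Using also $(M-I)y=\nabla Q-(M-I)z$, we obtain on this set
$$|M|\le C(1+e),\quad|\nabla M|\le C(\sqrt e+e),\quad|M^2-M|\le C(\sqrt e+e^2),\quad|My-y|\le C(e+|z|).$$
By (4.1) and (4.2), for every fixed $\sigma$,
$$\langle1_{\{d\ge\sigma\}}|M|^2\rangle\le C,\qquad\big\langle1_{\{d\ge\sigma\}}\big(|\nabla M|^2+|M^2-M|+|My-y|\big)\big\rangle\to0. \tag{4.5}$$

The next lemma says that $t$ is asymptotically distributed like the radius in a $k$-dimensional ball. Put $\bar f:=k\int_0^1f(s)s^{k-1}\,ds$.

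**Lemma 4.2.** *Let $f\in C^1[0,1]$, and let $\varphi\in C^1(\mathbb R^n)$ be bounded with bounded gradient.*

1. *We have $\langle(f(t)-\bar f)\varphi_\varepsilon\rangle\to0$.*
2. *If $f$ vanishes near $1$ and $\bar f=0$, then $\langle f(t)\varphi_\varepsilon M\rangle\to0$.*

*Proof.* Let $G(s)=\int_0^1(f(sr)-\bar f)r^{k-1}dr$. Then $G\in C^1[0,1]$, $G(1)=0$ and $sG'+kG=f-\bar f$. Testing $\Delta U=k$ with $G(t)h\in H_0^1(D)$ gives
$$\int_D(f(t)-\bar f)h=-\int_D\big(G'(t)\,h\,z\cdot\nabla t+G(t)\nabla U\cdot\nabla h\big).$$
For part 1 take $h=\varphi_\varepsilon$ and use (4.1). In part 2 the function $G$ vanishes near $1$, so we may take $h=\varphi_\varepsilon M_{ab}$ and use (4.1) and (4.5). ∎

## 5. Proof of Theorem 1.1

### 5.1. Step 1: local structure

Fix a smooth $\zeta$ with $1_{B(0,1)}\le\zeta\le1_{B(0,2)}$, and put $E:=\zeta*|z|^2$. This is a smooth function, and $E\le e(x)^2$ on $B(x,1)$. Let $N(x)$ be the spectral projection of $M(x)$ for the eigenvalues greater than $\frac12$.

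**Lemma 5.1.** *There are $\delta>0$ and $C$, depending only on $n$, with the following property. Let $d(x_0)\ge\frac34$ and $\eta^2:=E(x_0)\le\delta$. Put $B=B(x_0,\frac38)$ and $N_0=N(x_0)$.*

1. *On $B$, the projection $N$ is smooth and has rank $k$, and $|M-N_0|+|N-N_0|\le C\sqrt\eta$.*
2. *The set $\{N\nabla U=0\}\cap B$ is the zero set of a smooth map $Y:B\to\operatorname{ran}N_0$. With $Y_0(x):=Y(x_0)+N_0(x-x_0)$,*
$$\|Y-Y_0\|_{C^1(B)}\le C\sqrt\eta,\qquad\sup_B\big|t-|Y_0|\big|\le C\eta^{1/(n+2)} .$$
*In particular, $\{Y=0\}$ is a smooth $m$-dimensional submanifold, it lies in a $1$-Lipschitz graph over $\ker N_0$, and $t<\frac18$ on it.*
3. *If $Y(x_0)=0$, then the mean curvature of $\{Y=0\}$ at $x_0$ is at most $C\eta$ in norm.*

*Proof.* We use Lemma 4.1 with $\sigma=\frac34$, and take $\delta$ small.

*Part 1.* Since $M^2-M=O(\sqrt\eta)$, every eigenvalue of $M$ lies within $C\sqrt\eta$ of $0$ or $1$. As $\operatorname{tr}M=k$, exactly $k$ of them are near $1$. Because of this spectral gap, $N$ is a smooth function of $M$. The estimates follow from $\nabla M=O(\sqrt\eta)$.

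*Part 2.* Put $p:=(I-N)\nabla U$. Since $M$ and $N$ commute and $Np=0$, (4.4) gives
$$(M-I-N)p=(I-N)\nabla Q .$$
The matrix $M-I-N$ is close to $-I$, and $M$ and $N$ have bounded derivatives. Therefore
$$\|p\|_{C^2(B)}\le C\eta. \tag{5.1}$$

Define $Y:=N_0N\nabla U=N_0(\nabla U-p)$. It has the same zeros as $N\nabla U$, because $N_0$ is injective on $\operatorname{ran}N$. Moreover $DY=N_0M+O(\eta)=N_0+O(\sqrt\eta)$, which proves the first estimate.

Next, $\nabla U-Y=p+(N-N_0)N\nabla U=O(\sqrt\eta)$. Hence
$$\big|t-|Y_0|\big|\le|y-Y_0|\le|z|+C\sqrt\eta\qquad\text{almost everywhere in }B.$$
So the function $t-|Y_0|$ has $L^2(B)$-norm at most $C\sqrt\eta$. It is also bounded by $C$ and $2$-Lipschitz. Its supremum norm $s$ therefore satisfies $s^{n+2}\le C\eta$, which is the second estimate. The remaining assertions follow from these two estimates.

*Part 3.* Choose coordinates in which $M(x_0)=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, with $\lambda_a$ near $1$ exactly when $a>m$. Subscripts on $U$ and $Q$ denote derivatives. At $x_0$ we have $\nabla U=p=O(\eta)$, and differentiating $Q$ three times gives
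$$Q_{abc}=(\lambda_a+\lambda_b+\lambda_c-1)U_{abc}+\sum_lU_lU_{labc}.$$
Thus $U_{abc}(x_0)=O(\eta)$ whenever $a,b,c>m$. Since $\Delta U$ is constant,
$$\sum_{a\le m}U_{aac}(x_0)=-\sum_{a>m}U_{aac}(x_0)=O(\eta)\qquad(c>m).$$
The components of $Y$ are $Y^c=\partial_cU-p^c$ for $c>m$. By (5.1), at $x_0$,
$$\partial_aY^c=\lambda_c\delta_{ac}+O(\eta)\quad(1\le a\le n),\qquad\sum_{a\le m}\partial_a^2Y^c=O(\eta),\qquad|D^2Y|\le C .$$

Write $\{Y=0\}$ near $x_0$ as the graph of a function $h$ of the first $m$ variables. Differentiating $Y(x',h(x'))=0$ once and twice gives $Dh=O(\eta)$, $|D^2h|\le C$ and $\Delta h=O(\eta)$ at this point. The mean curvature vector of the graph is $(0,\Delta h)+O(|Dh||D^2h|)$, which is $O(\eta)$. ∎

### 5.2. Step 2: the ridge

Define the *ridge*
$$Z_\delta:=\{x:\ d(x)>\tfrac34,\ E(x)<\delta,\ N(x)\nabla U(x)=0\}.$$
By Lemma 5.1, it is a smooth $m$-dimensional submanifold on which $d>\frac78$ and $|H|^2\le CE$.

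Every ball of radius $\frac1{16}$ that meets $Z_\delta$ lies in one of the balls $B$ of that lemma. Hence $\mathcal H^m(Z_\delta\cap B(x,2))\le C$ for all $x$. By Fubini's theorem,
$$\int_{Z_\delta}\big(|H|^2+|\nabla E|\big)\,d\mathcal H^m\le C\int|z|^2\le C\varepsilon^{2-m}.$$
By Sard's theorem and the coarea formula, $E|_{Z_\delta}$ has a regular value $\delta'\in(\delta/2,\delta)$ with
$$\mathcal H^{m-1}(Z_\delta\cap\{E=\delta'\})\le C\varepsilon^{2-m}.$$

Put $Z:=Z_\delta\cap\{E\le\delta'\}$. This set is closed: a limit point has $d\ge\frac78$ and $E\le\delta'$, so $N$ is continuous near it. Thus $\Sigma_j:=\varepsilon Z$ is a compact smooth submanifold with boundary, and
$$\int_{\Sigma_j}|H|^2\,d\mathcal H^m\le C,\qquad\mathcal H^{m-1}(\partial\Sigma_j)\le C\varepsilon. \tag{5.2}$$

We next compare $\Sigma_j$ with $\mu_j$. Let $K\in C_c^\infty(B(0,\frac1{16}))$ be radial, with integral one. Let $q(r)$ be the integral of $K$ over an $m$-plane at distance $r$ from the origin. Then $q$ is smooth, $q(r)=0$ for $r\ge\frac1{16}$, and $\omega_k\bar q=1$. We write $\Pi_Z$ and $\Pi_{\Sigma_j}$ for normal projections.

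**Lemma 5.2.** *For every bounded $\varphi\in C^1(\mathbb R^n)$ with bounded gradient,*
$$\int_{\Sigma_j}\varphi\,\Pi_{\Sigma_j}\,d\mathcal H^m=\omega_k\langle q(t)\varphi_\varepsilon M\rangle+o(1),\qquad\int_{\Sigma_j}\varphi\,d\mathcal H^m=\int\varphi\,d\mu_j+o(1). \tag{5.3}$$

*Proof.* We claim that for all $x\in\mathbb R^n$,
$$\Big|\int_ZK(x-x')\Pi_Z(x')\,d\mathcal H^m(x')-q(t(x))M(x)\Big|\le C\big(e(x)^{\frac1{n+2}}+e(x)\big)1_{\{d\ge3/4\}}(x), \tag{5.4}$$
where $q(t)M$ is extended by zero outside $D$.

If $d(x)<\frac34$, both terms on the left vanish. If $d(x)\ge\frac34$ and $e(x)^2\ge\delta/2$, the first is bounded by $C$ and the second by $C(1+e(x))$, so (5.4) holds.

In the remaining case we apply Lemma 5.1 with $x_0=x$, so that $\eta\le e(x)$. In $B(x,\frac1{16})$ we have $E<\delta'$, and $Z$ coincides there with $\{Y=0\}$. If $|Y_0(x)|>\frac18$, both terms again vanish.

If $|Y_0(x)|\le\frac18$, consider the plane $\{Y_0=0\}$, which has distance $|Y_0(x)|$ from $x$. By the contraction principle, $\{Y=0\}$ is a graph of $C^1$-norm $O(\sqrt\eta)$ over the disc of radius $\frac1{16}$ in this plane centred at the projection of $x$. The integral in (5.4) is therefore $q(|Y_0(x)|)N_0+O(\sqrt\eta)$. By Lemma 5.1 this equals $q(t(x))M(x)+O(\eta^{1/(n+2)})$, which proves the claim.

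Multiply the difference in (5.4) by $\varepsilon^m\varphi_\varepsilon$ and integrate. By (4.2),
$$\varepsilon^m\int_Z(K*\varphi_\varepsilon)\,\Pi_Z\,d\mathcal H^m=\omega_k\langle q(t)\varphi_\varepsilon M\rangle+o(1).$$
Both $\Pi_Z$ and $M$ have trace $k$. Taking $\varphi=1$ and the trace shows that $\varepsilon^m\mathcal H^m(Z)$ is bounded. Since $K*\varphi_\varepsilon=\varphi_\varepsilon+O(\varepsilon)$, the first identity in (5.3) follows. The second follows by taking the trace and applying Lemma 4.2(1). ∎

### 5.3. Step 3: the limit is integral

Allard's compactness theorem [1, Theorem 6.4] states that a sequence of integral varifolds with locally bounded masses and total first variations has a subsequence converging to an integral varifold. It applies to $\Sigma_j$ by (5.2) and (5.3).

Let $\mu$ be the weight of the limit. By (5.3), $\Omega_j\to\mu$ along this subsequence. By (5.2),
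$$|\delta\mu(\varphi)|\le C\|\varphi\|_{L^2(\mu)}\qquad\text{for all }\varphi\in C_c^1(\mathbb R^n;\mathbb R^n),$$
so $H\in L^2(\mu)$. This proves Theorem 1.1 for $m\ge2$. For later use we note that, for every $m$, (5.3) gives
$$\langle q(t)\varphi_\varepsilon M\rangle\to\bar q\int\varphi\,\Pi\,d\mu\qquad\text{for }\varphi\in C^1_c(\mathbb R^n). \tag{5.5}$$

### 5.4. Step 4: the case of curves

Let $m=1$. By (5.2), $\Sigma_j$ has no endpoints for large $j$. It is thus a finite union of disjoint smooth simple closed curves. By (3.1) and (5.2) their lengths are bounded below, so their number is bounded.

Parametrise each curve with constant speed on $\mathbb R/\mathbb Z$. Along a subsequence, each curve either leaves every compact set or converges weakly in $W^{2,2}$ and strongly in $C^1$. Hence $\mu=\mu_\Gamma$, where $\Gamma$ is the system of limit curves.

For $n=2$, a transverse crossing persists under $C^1$-small perturbations. Since the curves of $\Sigma_j$ are simple and disjoint, $\Gamma$ has no transverse crossings. Thus $\mu\in\mathcal S$, and Theorem 1.1 is proved. ∎

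## 6. Proof of Theorem 1.2

### 6.1. The lower bound

We may assume that $\mathcal F_{\varepsilon_j}(\Omega_j)\to\Lambda<\infty$. After passing to a subsequence, Section 5 applies and $\mu\in\mathcal S$.

**Lemma 6.1.** *Let $f\in C^1[0,1]$ vanish near $1$, and let $\varphi\in C^1_c(\mathbb R^n)$. Then*
$$\langle f(t)\varphi_\varepsilon M\rangle\to\bar f\int\varphi\,\Pi\,d\mu,\qquad\langle f(t)\varphi_\varepsilon\,y\otimes y\rangle\to\Big(\int_0^1s^{k+1}f(s)\,ds\Big)\int\varphi\,\Pi\,d\mu .$$

*Proof.* For the first limit, apply Lemma 4.2(2) to $f-(\bar f/\bar q)q$ and use (5.5).

For the second, let $G(s)=\int_s^1rf(r)\,dr$, so that $\nabla(G(t))=-f(t)y$. Integration by parts gives
$$\langle G(t)\varphi_\varepsilon M\rangle=\langle f(t)\varphi_\varepsilon\,\nabla U\otimes y\rangle+O(\varepsilon)=\langle f(t)\varphi_\varepsilon\,y\otimes y\rangle+O(\varepsilon).$$
Now apply the first limit to $G$, noting that $\bar G=\int_0^1s^{k+1}f\,ds$. ∎

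Fix $\varphi\in C^2_c(\mathbb R^n;\mathbb R^n)$ and put $X=\varphi_\varepsilon$. Let $\beta\in C^\infty[0,1]$ be constant near $0$ and zero near $1$, and put $g(s)=\beta'(s)/s$. Below, functions on $[0,1]$ are evaluated at $t$. Thus $\nabla\beta=gy$, and $\beta X$ is Lipschitz with compact support in $D$.

*First identity.* The stress tensor $S=\nabla U\otimes\nabla U-\frac12|\nabla U|^2I$ satisfies $\operatorname{div}S=k\nabla U$. Testing with $\beta X$ gives
$$\int\big(\beta S:\nabla X+g\,X\cdot Sy+k\beta\,X\cdot\nabla U\big)=0 .$$
From $\nabla U=y+z$ and $|y|=t$ we compute
$$Sy=\tfrac12t^2y+t^2z+(y\cdot z)z-\tfrac12|z|^2y .$$
Define $G$ by $G'(s)=\frac12s^2\beta'(s)+ks\beta(s)$ and $G(1)=0$. Then $\nabla G=(\frac12gt^2+k\beta)y$, and integrating this term by parts yields
$$\int(\beta S-GI):\nabla X+\int(gt^2+k\beta)\,X\cdot z=O\Big(\int|z|^2\Big). \tag{6.1}$$

*Second identity.* The matrix $A_{ab}=\beta(X_a\partial_bU-X_b\partial_aU)$ is antisymmetric, Lipschitz and compactly supported in $D$. Since $z$ is a gradient, $\sum_{a,b}\int\partial_aA_{ab}\,z_b=0$. The vector with components $\sum_a\partial_aA_{ab}$ equals
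$$g\big((X\cdot y)\nabla U-(y\cdot\nabla U)X\big)+\beta(MX-kX)+O(\varepsilon|\nabla U|).$$
Setting
$$\Xi:=g\,(X\cdot y)\,y+\beta MX, \tag{6.2}$$
we therefore have
$$\int\big(\Xi-(gt^2+k\beta)X\big)\cdot z=O\Big(\int|z|^2+\varepsilon\int|z|\Big). \tag{6.3}$$

Add (6.1) and (6.3), multiply by $\omega_k^{-1}\varepsilon^{m-1}$, and use
$$\nabla X=\varepsilon(\nabla\varphi)_\varepsilon,\qquad S=y\otimes y-\tfrac12t^2I+O(|z|+|z|^2).$$
By (4.1) we obtain
$$\Big\langle\big(\beta\,y\otimes y-(G+\tfrac12t^2\beta)I\big):(\nabla\varphi)_\varepsilon\Big\rangle+\frac1\varepsilon\langle\Xi\cdot z\rangle=O(\varepsilon). \tag{6.4}$$

*Passage to the limit.* Put
$$a_1:=\int_0^1s^{k+1}\beta\,ds,\qquad a_2:=\int_0^1s^{k+1}\beta'^2\,ds .$$
The function $G+\frac12s^2\beta$ vanishes at $1$, so
$$\overline{G+\tfrac12s^2\beta}=-\int_0^1s^k\big(s^2\beta'+(k+1)s\beta\big)\,ds=a_1 .$$
By Lemmas 4.2(1) and 6.1, the first term in (6.4) tends to $-a_1\,\delta\mu(\varphi)$.

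By (4.5), we may replace $My$ by $y$ and $M^2$ by $M$ when expanding $\langle|\Xi|^2\rangle$. This gives
$$\langle|\Xi|^2\rangle=\big\langle(g^2t^2+2g\beta)(X\cdot y)^2+\beta^2X\cdot MX\big\rangle+o(1).$$
By Lemma 6.1, the right-hand side tends to
$$\int_0^1\big(s^{k+1}\beta'^2+2s^k\beta\beta'+ks^{k-1}\beta^2\big)\,ds\int|\Pi\varphi|^2d\mu=a_2\int|\Pi\varphi|^2d\mu ,$$
because $(s^k\beta^2)'$ has integral zero.

The Cauchy–Schwarz inequality in (6.4), together with (4.1), now gives
$$a_1^2\,|\delta\mu(\varphi)|^2\le a_2\,\frac{k^2\Lambda}{\omega_k}\int|\varphi|^2\,d\mu .$$
Since $\varphi$ is arbitrary,
$$\frac{\omega_k\,a_1^2}{k^2a_2}\int|H|^2\,d\mu\le\Lambda .$$
Finally, let $\beta\to1-s^2$ in $H^1(0,1)$. Then $a_1\to\frac2{(k+2)(k+4)}$ and $a_2\to\frac4{k+4}$, so the prefactor tends to $c_k$. This proves part 1. ∎

### 6.2. The $\limsup$ inequality

We return to the original scale. Let $\Sigma$ be smooth, closed and embedded, and let $\Omega=T_\varepsilon\Sigma$ with $\varepsilon$ small. These sets converge to $\mathcal H^m|_\Sigma$.

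Put $w=u-v\in H^1_0(\Omega)$. In the coordinates of Section 2 we have $\nabla v=-y/k$. Integrating by parts on each normal disc,
$$\int_\Omega|\nabla w|^2=\int_\Omega(w-\nabla v\cdot\nabla w)=-\frac1k\int_\Sigma\int_{|y|<\varepsilon}w\,y\cdot\nabla_yJ\,dy\,d\mathcal H^m .$$
Here $-y\cdot\nabla_yJ=H\cdot y+O(\varepsilon^2)$. We estimate the main term by (2.1) and the remainder by Poincaré's inequality on the disc. The right-hand side is then at most
$$\varepsilon^{(k+4)/2}\int_\Sigma\big(\sqrt{c_k}\,|H|+C\varepsilon\big)\,\|\nabla_yw(p,\cdot)\|_{L^2(|y|<\varepsilon)}\,d\mathcal H^m(p).$$
By the Cauchy–Schwarz inequality, $J=1+O(\varepsilon)$ and (1.3),
$$\mathcal F_\varepsilon(T_\varepsilon\Sigma)\le c_k\int_\Sigma|H|^2\,d\mathcal H^m+O(\varepsilon).$$
This proves part 2 for $m\ge2$.

For $m=1$ and $\mu\in\mathcal S$, take $\Sigma^i$ from Lemma 3.2 and set $\Omega_j=T_{\varepsilon_j}\Sigma^{i(j)}$, where $i(j)\to\infty$ sufficiently slowly. For $\mu\notin\mathcal S$ any sequence converging to $\mu$ will do, for instance suitable finite unions of small balls. ∎

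## 7. Perimeter and surfaces

### 7.1. Proof of Theorem 1.3

We use a theorem of Sz.-Nagy [15], in the form given in [6, Section 3]: if a bounded Lipschitz planar domain has at most one hole, then
$$L(r):=\mathcal H^1(\{d=r\})\le P\qquad\text{for almost every }r>0 .$$
Summing over components extends this to $\mathcal A$. By the coarea formula,
$$\mathcal E_\varepsilon(\Omega)-\mathcal F_\varepsilon(\Omega)=2\varepsilon^{-5}\int_0^\varepsilon(\varepsilon-r)^2\big(P(\Omega)-L(r)\big)\,dr\ge0 .$$
So compactness and the lower bound carry over to $\mathcal E_\varepsilon$. The tubes used in Section 6.2 belong to $\mathcal A$ and satisfy $L(r)=P$ for $0<r<\varepsilon$. On them $\mathcal E_\varepsilon=\mathcal F_\varepsilon$, which proves part 1.

For part 2 we may assume that the energies converge to a finite value. Since $\mu_j$ has mass one, (5.3) gives $\mathcal H^1(\Sigma_j)\to1$. Translate $\Omega_j$ so that $0\in\Sigma_j$. By Section 5.4, the limit system $\Gamma$ contains at least one curve and has total length at most one. Part 1 and (3.1) give
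$$\lim\mathcal E_{\varepsilon_j}(\Omega_j)\ge\frac2{45}\int_\Gamma\kappa^2\,ds\ge\frac{8\pi^2}{45}.$$
Equality forces $\Gamma$ to be a single circle of length one.

For part 3, scale $\Omega$ so that $P(\Omega)=2$, and put $\varepsilon=|\Omega|/2=2\theta$. Then
$$\frac{P(\Omega)^2}{|\Omega|^3}\|1\|^2_{H^{-1}(\Omega)}=\frac13+2\theta^2\,\mathcal E_\varepsilon(\Omega),$$
and the inequality follows from part 2. By Section 6.2, the tubes around a circle of length one attain the constant in the limit. ∎

**Remark 7.1.** The restriction to one hole is necessary. Let $\Omega$ be the $\varepsilon$-tube around a circle of length one, let $x_0$ lie on the circle, and put $\Omega'=\Omega\setminus\overline{B(x_0,\varepsilon^3)}$, with torsion function $u'$.

Comparison with $B(x_0,\varepsilon)$ gives $u-u'\ge\varepsilon^2/8$ on the removed disc. Since $u-u'\in H^1_0(B(x_0,1))$, the formula for the capacity of a disc yields
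$$\|1\|^2_{H^{-1}(\Omega)}-\|1\|^2_{H^{-1}(\Omega')}=\int|\nabla(u-u')|^2\ge\frac{c\,\varepsilon^4}{|\log\varepsilon|}.$$
The changes in area and perimeter contribute only $O(\varepsilon)$ to the expression defining $\mathcal E_\varepsilon$. That expression therefore tends to $-\infty$ along $\Omega'$.

### 7.2. Proof of Corollary 1.4

Here $n=3$ and $k=1$. Let $r$ be the normal coordinate and $\kappa_1,\kappa_2$ the principal curvatures. Then $d=\varepsilon-|r|$, and the Jacobian $J=(1-r\kappa_1)(1-r\kappa_2)$ takes values in $[0,4]$. Integration in $r$ and the Gauss–Bonnet theorem give
$$\mathcal F_{\varepsilon_j}(T_{\varepsilon_j}\Sigma_j)=G_j+\frac{4\pi}{15}\chi,\qquad|T_{\varepsilon_j}\Sigma_j|=2\varepsilon_j\mathcal H^2(\Sigma_j)+\frac{4\pi}3\chi\,\varepsilon_j^3 .$$
So Theorems 1.1 and 1.2 apply to the tubes.

It remains to show that the tubes and the area measures have the same limit. Let $f(s)=(9-15s^2)/4$, so that $\int_0^1f=1$ and $\int_0^1s^2f=0$. For $\varphi\in C^1_c(\mathbb R^3)$, integration in $r$ gives
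$$\langle f(t)\varphi_\varepsilon\rangle=\int_{\Sigma_j}\varphi\,d\mathcal H^2+O(\varepsilon).$$
By Lemma 4.2(1), the left-hand side equals $\int\varphi\,d\mu_j+o(1)$. Equality for a constant sequence follows from Section 6.2. ∎
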